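\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{resthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remun}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\dL}{d_{\mathcal{L}}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Short Proof Of Brown's Theorem On\\ Codimension-1 Expanding Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown proved that a mixing, codimension-1, expanding attractor is a mixing
expanding attractor or contracting repeller for every diffeomorphism for which
it is hyperbolic. We give a shorter and more elementary proof. Its main new
step is a count of points in a leaf: if the stable and the unstable
distributions were each somewhere transverse to the attractor, its leaves would
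grow exponentially. Neither invariant measures nor the structure theory of
codimension-1 attractors are needed.
\end{abstract}

\section{Introduction}
Suppose that a hyperbolic attractor $\Lambda\subset M$ is given only as a set.
What can be said about the diffeomorphisms of $M$ for which this set is
hyperbolic? An example of Fisher \cite{Fisher} shows that they need not
resemble the map that produced $\Lambda$. On surfaces, however, they must.

\begin{resthm}[Fisher \cite{Fisher}]
On a compact surface, a nontrivial topologically mixing hyperbolic attractor of
one diffeomorphism is a nontrivial topologically mixing attractor or repeller
of every diffeomorphism for which it is a hyperbolic set.
\end{resthm}

Brown extended this to all dimensions. A hyperbolic attractor is called
\emph{expanding} when its topological dimension is $\dim E^u$, and has
\emph{codimension 1} when $\dim E^u=\dim M-1$. A \emph{contracting repeller} is
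an expanding attractor of the inverse map. We give new proofs of the following
two statements.

\begin{thm}[Brown \cite{Brown}]\label{thm:main}
Let $\Lambda$ be a compact, topologically mixing, expanding hyperbolic
attractor of codimension 1 for a diffeomorphism $f$ of $M$. If $\Lambda$ is a
hyperbolic set for a diffeomorphism $g$ of $M$, then the hyperbolic splitting
for $g$ has codimension 1, and $\Lambda$ is a topologically mixing expanding
attractor or contracting repeller of codimension 1 for $g$.
\end{thm}

\begin{thm}[Brown \cite{Brown}]\label{thm:trans}
If in Theorem \ref{thm:main} the attractor is only assumed to be transitive for
$f$, then $\Lambda$ is a finite disjoint union of compact sets, each of which
is a transitive expanding attractor or contracting repeller of codimension 1
for $g$.
\end{thm}

Diffeomorphisms are only assumed to be $C^1$, and $M$ need not be compact or
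orientable. The paper \cite{Brown} also contains a separate theorem, on locally
maximal sets in surfaces, which we do not discuss.

We keep the two-step plan of \cite{Brown}. The first step shows that one of the
two distributions of $g$ is everywhere tangent to $\Lambda$. Brown does this by
building an attractor and a repeller for $g$ from limit sets, finding a
periodic point in each, and comparing transversals at these points by means of
the Ruelle--Sullivan measure \cite{RS}. We replace all of this by a counting
argument. Its ingredients are familiar. Polynomial growth of unstable leaves is
classical, as is its link with transverse measures (see \cite{Plante, SW}), and
the doubling argument comes from the theory of amenability (see \cite{CGH}).

The second step finds the dimension of the splitting. The idea of counting
fixed points, all of the same index, on a boundary leaf is Brown's. His argument
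quotes Plykin's theorem \cite{Plykin} that there are finitely many boundary
leaves, produces infinitely many periodic points, and computes an index at
infinity. Here one derivative estimate for the width of the gaps of $\Lambda$
gives a periodic leaf, a trapping ball in that leaf, and the fact that
$\Lambda$ attracts. Mixing then follows directly, without a spectral
decomposition for $g$.

\section{Preliminaries.}
Fix a Riemannian metric on $M$, with distance $d$. A compact set
$\Lambda=f(\Lambda)$ is \emph{hyperbolic} if there are a continuous invariant
splitting $T_\Lambda M=E^s\oplus E^u$ and constants $C>0$, $\lambda<1$ such that
$Df^k|_{E^s}$ and $Df^{-k}|_{E^u}$ have norm at most $C\lambda^k$ for $k\ge0$.
It is an \emph{attractor} if $\Lambda=\bigcap_{k\ge0}f^k(V)$ for some open
$V\supset\Lambda$, or equivalently if it contains the unstable manifolds of its
points. We use the following textbook results.

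\begin{itemize}
\item \emph{Stable Manifold Theorem} \cite[\S6.4]{KH}. The local stable
manifolds $W^s_\epsilon(x)$ are $C^1$ disks tangent to $E^s(x)$, depending
$C^1$-continuously on $x\in\Lambda$. Their forward images have diameter at most
$2\epsilon$, and these diameters tend to $0$. Global stable manifolds are $C^1$
injectively immersed Euclidean spaces. The same holds for unstable manifolds,
with time reversed.

\item \emph{Spectral decomposition} \cite[\S18.3]{KH}. A transitive hyperbolic
attractor is a finite disjoint union of compact sets, each mixing for an
iterate of $f$. In a mixing attractor every unstable manifold is dense.

\item \emph{Anosov Closing Lemma} \cite[\S6.4]{KH}. A compact hyperbolic set of
a diffeomorphism $h$ has a neighborhood $U$ with the following property. For
each $\epsilon>0$ there is $\delta>0$ such that if $k\ge1$,
$y,h(y),\dots,h^k(y)\in U$ and $d(y,h^k(y))<\delta$, then $h$ has a periodic
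point within $\epsilon$ of $y$.

\item \emph{Index formula for a ball} \cite[Chapter 8]{KH}. If a $C^1$ map $h$
sends a closed ball of $\R^n$ into its interior, and $\det(I-D_ph)\neq0$ at
every fixed point $p$ in the ball, then the signs of these determinants add up
to $1$.
\end{itemize}

Now let $\Lambda$ and $f$ be as in Theorem \ref{thm:main}, and write
$\dim M=n+1$. When $n=0$ the attractor is finite and both theorems are
immediate, so we take $n\ge1$. The \emph{leaf} $\Lf(x)\cong\R^n$ is the unstable
manifold of $x$ for $f$, and $T_x\Lambda$ is its tangent space at $x$. Since
leaves are dense, $\Lambda$ is connected. Let $\dL$ be the Riemannian distance
along leaves, equal to $\infty$ for points on different leaves, and let
$\Lf_R(x)$ be the open $\dL$-ball of radius $R$ about $x$.

The Stable Manifold Theorem gives the following local picture. Use exponential
coordinates at $x\in\Lambda$, with $T_x\Lambda$ horizontal and the normal line
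as vertical axis. For a small fixed $\rho>0$, every $y\in\Lambda$ close to $x$
lies on a \emph{plaque}: a piece of $\Lf(y)$ that is the graph of a $C^1$
function of slope at most $1$ over the closed horizontal disk of radius $\rho$.
The plaque depends $C^1$-continuously on $y$. Two plaques in these coordinates
are equal or disjoint, so they are ordered by height. By continuity of
$T\Lambda$, the slope of a plaque at a point $z$ tends to $0$ as $z\to x$. All
of this is uniform in $x$, by compactness. In particular the leaves are
complete, and being noncompact they are unbounded.

Since $\dim\Lambda=n$, the set $\Lambda$ has empty interior. The heights at
which plaques cross the vertical axis therefore contain no interval, for the
corresponding plaques would fill an open set. Hence a path in $\Lambda$ stays
locally in one plaque. It follows that any diffeomorphism preserving $\Lambda$
permutes the leaves, preserves $T\Lambda$, and is bi-Lipschitz for $\dL$.

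A subset of $\Lambda$ is \emph{$R$-dense} if it meets every ball $\Lf_R(x)$,
$x\in\Lambda$. It is \emph{$r$-separated} if $\dL(a,b)\ge r$ for any two of its
points $a\ne b$.

\begin{lem}\label{lem:leaves}
The leaves have the following properties.
\begin{enumerate}
\item[(a)] Every nonempty open subset of $\Lambda$ is $R$-dense for some $R$.
\item[(b)] For each $R$ there is $C_R$ such that $\dL(a,b)\le R$ implies
$\dL(a,b)\le C_R\,d(a,b)$.
\item[(c)] The size of a $1$-separated subset of $\Lf_R(x)$ is bounded by a
polynomial in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Call the set $U$. The sets $\{x\mid \Lf_R(x)\cap U\neq\varnothing\}$
increase with $R$, are open by continuity of plaques, and cover $\Lambda$ by
density of leaves. By compactness one of them is $\Lambda$.

For the other two parts, note that $f^{-1}$ contracts $\dL$ exponentially. So
for $R\ge2$ there is $j=O(\log R)$, independent of $x$, such that
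$f^{-j}(\Lf_R(x))$ lies in the plaque centered at $f^{-j}(x)$. On a plaque,
$\dL$, $d$ and the horizontal distance are uniformly comparable. Let $A$ be a
Lipschitz constant for $f^{\pm1}$ on $\Lambda$, for both $d$ and $\dL$.

(b) We have
$\dL(a,b)\le A^j\dL(f^{-j}(a),f^{-j}(b))\le \mathrm{const}\cdot A^{2j}d(a,b)$.

(c) Apply $f^{-j}$ and project to the horizontal disk. The resulting points are
at least $\mathrm{const}\cdot A^{-j}$ apart, so their number is
$O(A^{nj})=R^{O(1)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:trans}.}
Let $\Lambda$ and $g$ be as in Theorem \ref{thm:main}. The map $f$ plays no
further part in the proof of that theorem, and from now on $E^s$, $E^u$,
$W^s_\epsilon$, $C$ and $\lambda$ refer to $g$. Nothing is assumed about the
dimensions of $E^s$ and $E^u$, which are constant because $\Lambda$ is
connected. We show first that one of these distributions is contained in
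$T\Lambda$, and then that it equals $T\Lambda$.

\subsection{Tangency of One Distribution.}

\begin{prop}\label{prop:tangent}
One of the inclusions $E^u\subset T\Lambda$, $E^s\subset T\Lambda$ holds on all
of $\Lambda$.
\end{prop}

Call a subset of $\Lambda$ a \emph{net} if it is $1$-separated and $R$-dense
for some $R$. A single transverse stable manifold provides a net that becomes
sparse under iteration.

\begin{lem}\label{lem:net}
Suppose $E^s(x)\not\subset T_x\Lambda$ for some $x\in\Lambda$. Then there is a
net $S$ such that, for each $r$, the set $g^k(S)$ is $r$-separated for all
large $k$.
\end{lem}

\begin{proof}
Let $\kappa\ge1$ be a Lipschitz constant for $g^{\pm1}$ with respect to $\dL$.
Take $W=W^s_\epsilon(x)$ with $\epsilon$ so small that
$\diam g^k(W)<1/C_\kappa$ for all $k\ge0$. The disk $W$ contains an arc that
crosses the plaque of $x$ transversally, so it meets the plaque of every point
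of $\Lambda$ near $x$. By Lemma \ref{lem:leaves}(a), $W\cap\Lambda$ is
$R$-dense for some $R$. A maximal $1$-separated subset $S$ of $W\cap\Lambda$ is
then a net.

For distinct $a,b\in S$ put $\ell_k=\dL(g^k(a),g^k(b))$. By Lemma
\ref{lem:leaves}(b) and the choice of $\epsilon$, no $\ell_k$ with $k\ge0$ lies
in $[1,\kappa]$. As $\ell_0\ge1$ and $\ell_{k+1}\ge\ell_k/\kappa$, induction
gives $\ell_k>\kappa\ge1$ for all $k\ge0$. By Lemma \ref{lem:leaves}(b) again,
$\ell_k>r$ as soon as $\diam g^k(W)<1/C_r$. This holds for all large $k$,
independently of $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tangent}.]
Suppose each inclusion fails somewhere. Lemma \ref{lem:net} gives a net $S$ for
$g$ and a net $S'$ for $g^{-1}$. Choose $R$ so that both are $R$-dense, and
then $k$ so that $g^k(S)$ and $g^{-k}(S')$ are $6R$-separated.

Since leaves are unbounded, every leaf ball of radius $3R$ contains two
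disjoint balls of radius $R$. For each $z\in S'$ we may therefore choose two
distinct points
\[a_1(z),\,a_2(z)\in S\cap\Lf_{3R}(g^{-k}(z)),\]
and then points
\[\phi_i(z)\in S'\cap \Lf_R\bigl(g^k(a_i(z))\bigr),\qquad i=1,2.\]
The map $(i,z)\mapsto a_i(z)$ is injective because $g^{-k}(S')$ is
$6R$-separated. Hence so is $(i,z)\mapsto\phi_i(z)$, because $g^k(S)$ is
$6R$-separated. Moreover
\[\dL(z,\phi_i(z))\le R':=3R\kappa^k+R.\]
Fix $z_0\in S'$ and let $N(t)$ be the number of points of $S'$ in $\Lf_t(z_0)$.
We have shown that $N(t+R')\ge2N(t)$ for all $t>0$. Thus $N$ grows
exponentially, contrary to Lemma \ref{lem:leaves}(c).
\end{proof}

\subsection{Dimension of the Tangent Distribution.}
Replacing $g$ by $g^{-1}$ if needed, we assume from now on that
$E^u\subset T\Lambda$.

Two normal geodesics of length $\rho$ issue from each $x\in\Lambda$. We call
them the \emph{half-normals} at $x$. The \emph{gap width} $w(x)\in[0,\rho]$ is
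the largest $t$ such that one of the half-normals has no point of $\Lambda$ at
a distance in $(0,t)$ from $x$. Thus, for $0<t\le\rho$, we have $w(x)<t$
exactly when both half-normals meet $\Lambda$ at distances in $(0,t)$.

\begin{lem}\label{lem:gaps}
The gap width has the following properties.
\begin{enumerate}
\item[(a)] For $0<r\le\rho$, the set $\{w\ge r\}$ is covered by finitely many
plaques.
\item[(b)] There is a leaf $L$ such that $w$ has a positive lower bound on each
$\dL$-compact subset of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Work in the coordinates at a point $x\in\Lambda$, and let $P$ be the plaque of
$x$. At points near $x$, the plaques are uniformly close to $P$ and the
half-normals are close to the vertical axis.

(a) Suppose three points of a sufficiently small neighborhood of $x$ lie on
distinct plaques. The half-normals at the point on the middle plaque cross the
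other two plaques at distances less than $r$, so $w<r$ at that point. Hence the
part of $\{w\ge r\}$ in this neighborhood lies on at most two plaques. Finitely
many such neighborhoods cover $\Lambda$.

(b) If $w(x)=0$, then $P$ is a uniform limit of other plaques both from above
and from below, so $w$ vanishes near $x$ in $P$. If $w(x)>0$, then the axis
misses $\Lambda$ just above $x$, say. In that case some neighborhood of $x$ has
no point of $\Lambda$ above $P$, since the plaque of such a point would cross
the axis just above $x$. So $w$ has a positive lower bound near $x$ in $P$. As
leaves are connected, any leaf containing a point with $w>0$ satisfies (b).

To find such a point, take $z\notin\Lambda$ close to $\Lambda$, and let
$x\in\Lambda$ be nearest to $z$. The shortest geodesic from $x$ to $z$ is
normal to $\Lf(x)$ and meets $\Lambda$ only at $x$. Hence $w(x)>0$.
\end{proof}

\begin{lem}\label{lem:contract}
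There are $m\ge1$ and $0<r\le\rho$ such that, for $x\in\Lambda$ and $z\in M$,
\begin{align}
w(g^m(x))&\le\tfrac12 w(x) &&\text{if } w(x)<r,\label{eq:gap}\\
d(g^m(z),\Lambda)&\le\tfrac12 d(z,\Lambda) &&\text{if } d(z,\Lambda)<r.
\label{eq:attract}
\end{align}
\end{lem}

\begin{proof}
Let $\xi$ be a unit normal vector at $x\in\Lambda$. Write $Dg^m\xi=v+a\xi'$,
where $v$ is tangent to $\Lambda$, $\xi'$ is a unit normal vector, and $a>0$.
The $E^u$-component of $\xi$ stays tangent to $\Lambda$ under iteration, so
only its $E^s$-component contributes to $a$. Thus $a=O(\lambda^m)$, and we fix
$m$ so that $a\le1/3$ for all $x$. By compactness, $a$ is also bounded away
from $0$.

In the coordinates at $g^m(x)$, the image of $z=\exp_x(t\xi)$ is
\[g^m(z)=tv+at\xi'+o(t),\]
and within distance $O(t)$ of the origin the plaques have slope $o(1)$. These
estimates, as $t\to0$, are uniform in $x$.

If $z\in\Lambda$, the plaque of $g^m(z)$ therefore crosses the axis $\R\xi'$ at
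height $at+o(t)$. For $r$ small and $0<|t|<r$, this height has the sign of $t$
and absolute value at most $|t|/2$. Applying this on both half-normals at $x$
gives \eqref{eq:gap}.

Whether or not $z\in\Lambda$, the point $g^m(z)$ is within $a|t|+o(t)$ of the
plaque of $g^m(x)$. Every $z$ near $\Lambda$ has the form $\exp_x(t\xi)$ with
$t=d(z,\Lambda)$, so \eqref{eq:attract} follows.
\end{proof}

\begin{prop}\label{prop:dim}
We have $E^u=T\Lambda$.
\end{prop}

\begin{proof}
Let $L$ be the leaf from Lemma \ref{lem:gaps}(b), with its leaf topology. By
\eqref{eq:gap}, if $w(g^{-mj}(x))<r$ then $w(x)<2^{-j}r$. So each compact
$B\subset L$ satisfies $g^{-mj}(B)\subset\{w\ge r\}$ for all large $j$. The set
$\{w\ge r\}$ is covered by finitely many plaques, so two of the leaves
$g^{-mj}(L)$ coincide. Thus $g^{-mq}(L)=L$ for some $q\ge1$. Let
$h=g^{-mq}|_L$, and let $K$ be the union of those covering plaques that lie in
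$L$. Then $K$ is compact, and
\begin{equation}\label{eq:absorb}
\text{for each compact $B\subset L$,}\quad h^j(B)\subset K
\quad\text{for all large $j$.}
\end{equation}
In particular, $K$ contains all periodic points of $h$.

Identify $L$ with $\R^n$ by a $C^1$ diffeomorphism. Since $E^u\subset TL$, there
is a continuous $Dh$-invariant splitting $TL=E^u\oplus F$ with $F=E^s\cap TL$.
Iterates of $h$ contract $E^u$ and expand $F$, so every compact $h$-invariant
set is hyperbolic. The bundle $F$ over $\R^n$ is orientable, and even powers of
$h$ preserve its orientation.

We claim that $h$ has exactly one periodic point. Let $j>0$ be even, let
$h^j(p)=p$, and let $X$ and $Y$ be the restrictions of $D_ph^j$ to $E^u$ and
$F$. The eigenvalues of $X$ and $Y^{-1}$ lie inside the unit circle, and
$\det Y>0$. Hence
\[\det(I-D_ph^j)=\det(I-X)\,\det(-Y)\,\det(I-Y^{-1})\]
has sign $(-1)^{\dim F}$, independently of $p$. (A determinant on the zero
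space is $1$.) Take a closed Euclidean ball with $K$ in its interior. By
\eqref{eq:absorb} and the index formula, $h^j$ has exactly one fixed point for
every large even $j$. Any two periodic points are fixed by a common such
iterate, so the claim holds.

Let $p$ be this point; being the only periodic point, it is fixed. For any
$x\in L$, the forward orbit of $x$ under $h$ is bounded by \eqref{eq:absorb},
so it approaches its compact hyperbolic limit set $\omega(x)$. If
$y\in\omega(x)$, arbitrarily late segments of this orbit begin and end
arbitrarily near $y$. By the Closing Lemma $y$ is a limit of periodic points,
so $y=p$. Thus every forward orbit converges to $p$. The stable manifold of $p$
for $h$, an immersed Euclidean space of dimension $\dim E^u$, is therefore all
of $\R^n$. Hence $\dim E^u=n$.
\end{proof}

\subsection{Proof of the Theorems.}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
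By Propositions \ref{prop:tangent} and \ref{prop:dim}, after possibly replacing
$g$ by $g^{-1}$ we have $E^u=T\Lambda$. So $\dim E^u=n=\dim\Lambda$ and
$\dim E^s=1$. By \eqref{eq:attract}, the neighborhood
$V=\{z\mid d(z,\Lambda)<r\}$ satisfies $\bigcap_{k\ge0}g^k(V)=\Lambda$. Thus
$\Lambda$ is an expanding attractor of codimension 1 for $g$.

Let $U,U'\subset\Lambda$ be nonempty and open, and choose a ball
$\Lf_\delta(x)\subset U$. As $g^{-k}$ multiplies lengths in leaves by at most
$C\lambda^k$, the set $g^k(U)$ contains a leaf ball of radius
$\delta/(C\lambda^k)$. By Lemma \ref{lem:leaves}(a), it meets $U'$ for all large
$k$. So $g$ is topologically mixing on $\Lambda$, and hence so is $g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}.]
We reduce to the mixing case as in \cite{Brown}. Write $\Lambda$ as a disjoint
union of compact sets $\Omega_1,\dots,\Omega_l$, each mixing for an iterate of
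$f$. Each $\Omega_i$ is open and closed in $\Lambda$, so it contains the leaves
through its points and is an expanding attractor of codimension 1 for that
iterate. In particular it is connected. Thus the $\Omega_i$ are the components
of $\Lambda$, and $g$ permutes them.

Suppose $\Omega_i$ has period $k$ under this permutation. By Theorem
\ref{thm:main} it is a mixing expanding attractor of codimension 1 for $g^k$ or
for $g^{-k}$. The union $\Omega_i\cup g(\Omega_i)\cup\dots\cup g^{k-1}(\Omega_i)$
is then a transitive expanding attractor of codimension 1 for $g$ or for
$g^{-1}$, respectively. These unions give the required decomposition.
\end{proof}

\begin{remun}
In \cite{Brown} invariance is defined by $g(\Lambda)\subset\Lambda$. Here this
already forces $g(\Lambda)=\Lambda$. Indeed, $g$ then maps each leaf into a leaf
by a local diffeomorphism whose derivative has uniformly bounded inverse. Since
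leaves are complete, this map is a covering, and so is onto. By density of
leaves, $g$ maps each $\Omega_i$ onto some $\Omega_j$, and being injective it
permutes them.
\end{remun}

\end{document}
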